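\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic rigidity of generic unfoldings]
{Topological conjugacy implies analytic conjugacy for generic unfoldings of resonant diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We show that a generic one-parameter unfolding of a generic resonant germ of biholomorphism, of any codimension, is topologically rigid. Every unfolding that is topologically conjugate to it is holomorphically or anti-holomorphically conjugate to it in a full neighborhood of the origin of $\C^2$. For a generic germ with a double fixed point, this holds for every unfolding that splits the fixed point. A theorem of Rib\'on gave rigidity on the unperturbed parameter only.

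The proof recovers the unfolded horn maps from the resonant parameters that accumulate at the origin. It then recovers the multipliers and the remaining analytic invariants from the Stokes phenomenon in the parameter.

\section{Introduction}
An \emph{unfolding} is a germ of biholomorphism $\varphi(x,y)=(x,\varphi_x(y))$ of $(\C^2,0)$. We suppose that $\phi=\varphi_0$ is \emph{resonant}: its multiplier $\lambda$ is a root of unity of order $q$, and $\phi^q(y)-y$ vanishes at $0$ to a finite order $\nu+1$. Let $N$ be the number of fixed points of $\varphi_x^q$ near $0$ for small $x\neq0$.

We call $\varphi$ \emph{transversal} if either $q=1$ and $\partial_x\varphi_x(0)\ne0$ at $x=0$, or $q>1$ and the multiplier of the fixed point of $\varphi_x$ has non-zero derivative at $x=0$. This condition is open and dense among the unfoldings of a given $\phi$. As in \cite{R12}, conjugacies are germs at the origin that send vertical lines to vertical lines. We write $\sigma_x$ for the map that $\sigma$ induces on the line over $x$.

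\begin{teo}[Main Theorem]\label{teo:main}
Let $\varphi$ be an unfolding of a generic resonant germ $\phi$. Assume that $\varphi$ is transversal, or that $\nu=1$ and $N>1$. Let $\eta$ be any unfolding and $\sigma$ a homeomorphism with $\sigma\circ\varphi=\eta\circ\sigma$. Then there is a holomorphic or anti-holomorphic diffeomorphism $H$ of $(\C^2,0)$ such that
\[ H\circ\varphi=\eta\circ H\qquad\text{and}\qquad H_{|x=0}=\sigma_{|x=0}. \]
\end{teo}

The word \emph{generic} refers to explicit conditions on the horn maps of $\phi$, listed in Definition \ref{def:gen}. They exclude few germs.

\begin{pro}\label{pro:gen}
Fix $\lambda$ and $\nu$. Every resonant germ with these invariants belongs to a holomorphic family of such germs, parametrized by $\C$, that contains a generic one. In any such family all but countably many members are generic.
\end{pro}

\subsection{Topological classification}
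The topological class of a resonant germ depends only on $\lambda$ and $\nu$, whereas its analytic class has functional moduli \cite{Ec,Vo,MR}. Analytic moduli for unfoldings were constructed in \cite{MRR,R08}. The closest result to ours is the following.

\begin{teo}[Rib\'on {\cite[Theorem 1.1]{R12}}]\label{teo:R}
Let $\varphi,\eta$ be unfoldings of germs that are tangent to the identity and different from it, with $N>1$. Suppose that $\varphi_0$ is not the time one map of a holomorphic vector field. If a homeomorphism $\sigma$ conjugates $\varphi$ and $\eta$, then $\sigma_0$ is holomorphic or anti-holomorphic.
\end{teo}

The case of generic unfoldings of a double fixed point appeared in \cite{R19}. We use the general statement of \cite{R12} as an ingredient. Both papers describe the conjugacy on the line $x=0$. We know of no earlier result that passes from a topological conjugacy between generic unfoldings to an analytic conjugacy of the families. The idea that continuity across a parabolic bifurcation forces conformal rigidity also underlies the discontinuity of straightening \cite{DH,In}.

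\subsection{Rigidity of unfoldings}
We apply Theorem \ref{teo:R} at the parameters $x\neq0$ where a fixed point is resonant again. The return map around such a point is $\zeta\psi_x$, where $\zeta$ is a root of unity and $\psi_x$ is an unfolded horn map. Hence the formal invariant of $\zeta\psi_x$ is preserved along a sequence of parameters, for every $\zeta$. An algebraic argument shows that these numbers determine $\psi_x$.

This determines each horn map separately. It does not say how the horn maps are placed with respect to each other, nor that the multipliers of the different fixed points can be matched by a single change of parameter. We read both from the first exponentially small term in the difference of two sectorial determinations of $\psi_x$.

The tools are those of parabolic implosion \cite{La,Sh,Ou,MRR,R08}, with the flat geometry of \cite{DES,CheR}. The link between horn maps and nearby resonant parameters is the parametric resurgence of \cite{MRR}. Summability in the parameter is due to Christopher and Rousseau \cite{ChrR} for $\nu=1$ and to Rib\'on \cite{R10b} in general. Our computation of the Stokes term adapts the compatibility condition of \cite{ChrR}.

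\subsection{Consequences and limitations}
Up to change of parameter, the topological class of an unfolding as in the Main Theorem consists of its analytic class and the complex conjugate one. So the moduli of \cite{MRR,R08}, taken up to these operations, are complete topological invariants.

Some hypothesis on $\phi$ is needed: the last section of \cite{R12} gives transversal unfoldings, embedded in flows, that are conjugate only topologically. Our conditions on $\phi$ are stronger than the one in Theorem \ref{teo:R}, and we do not determine the exact set of exceptions. Non-transversal unfoldings with $\nu>1$ are also left aside. One should not expect rigidity for all of them: when every fixed point stays parabolic, the topological invariants found in \cite{R10a} involve only the analytic class of $\phi$ and functions attached to the fixed points.

\subsection{Outline of the paper}
Sections \ref{sec:flat} and \ref{sec:gates} describe the unfolded horn maps and their Stokes phenomenon. Section \ref{sec:formal} contains the algebraic argument. The Main Theorem is proved in Section \ref{sec:conj}, and Proposition \ref{pro:gen} in Section \ref{sec:build}.

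\section{Notations}
We write $T_c(W)=W+c$ and $E_j(W)=\exp((-1)^j2\pi iW)$. The Schwarzian derivative is denoted by $\mathcal S$.

Choose a coordinate with $\phi^q(y)=y+y^{\nu+1}+\cdots$. For $j\in\Z/2\nu\Z$ the ray $\arg y=j\pi/\nu$ is the \emph{axis} $j$. It bisects a petal $P_j$ of $\phi^q$, which has a Fatou coordinate $\Phi_j^0$. The horn map $\Psi_j^0=\Phi^0_{j+1}\circ(\Phi^0_j)^{-1}$ is defined for $(-1)^j\im W\gg0$ and has the form
\begin{equation}\label{equ:horn}
\Psi_j=T_{\kappa_j}\circ\Theta_j,\qquad E_j\circ\Theta_j=\psi_j\circ E_j,\qquad \psi_j(w)=w+a_1w^2+a_2w^3+\cdots,
\end{equation}
where $\Theta_j(W)-W\to0$ as $E_j(W)\to0$. If $a_1\neq0$ we add a constant to $\Phi^0_j$ to obtain $a_1=1$. We then say that $\psi_j^0$ is \emph{normalized}. The normalized germs are analytic invariants, up to a shift of the indices. Since $\phi$ permutes the petals, $\psi^0_{j+2\nu/q}=\psi^0_j$.

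\begin{defi}
A germ whose multiplier is a root of unity of order $l$ is \emph{trivial} if it preserves a non-zero holomorphic vector field that vanishes at the fixed point. Equivalently, its $l$-th iterate is the identity or the time one map of a holomorphic vector field. For a resonant germ this means that all horn maps are translations.
\end{defi}

Let $\psi$ be normalized and let $\zeta$ be a root of unity of order $l$. Removing the non-resonant terms of $\zeta\psi$ gives
\[ \zeta\,(w+r_\zeta w^{l+1}+r'_\zeta w^{2l+1}+\cdots). \]
Here $r_\zeta$ and $r'_\zeta$ are polynomials in the $a_i$ with $i\le l$ and $i\le 2l$ respectively. If $r_\zeta\ne0$, then $\rho_\zeta(\psi)=r'_\zeta/r_\zeta^2$ is a conjugacy invariant of $\zeta\psi$. For instance $\rho_1=a_2$. Let $\mathcal Z$ consist of the eight numbers $e^{\pm2\pi i/l}$, $1\le l\le5$, together with $e^{4\pi i/5}$.

\begin{defi}\label{def:gen}
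The germ $\phi$ is \emph{generic} if the following conditions hold for every $j$.
\begin{enumerate}
\item[(G1)] The germ $\psi_j^0$ can be normalized, and $a_2(\psi^0_j)\ne a_2(\psi^0_{j'})$ unless $j\equiv j'$ modulo $2\nu/q$.
\item[(G2)] For every root of unity $\zeta$, we have $r_\zeta(\psi^0_j)\ne0$ and $\zeta\psi^0_j$ is not trivial.
\item[(G3)] The Jacobian of $(\rho_\zeta)_{\zeta\in\mathcal Z}$ with respect to $(a_2,\dots,a_{10})$ is non-zero at $\psi^0_j$.
\item[(G4)] For $Q=\mathcal S\psi_j^0$, the linear map $L_Q(V)=VQ'+2V'Q$ is injective on polynomials $V$ of degree at most $2$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:nf}
Under the hypotheses of the Main Theorem there are coordinates in which $\varphi^q(x,y)=(x,f_x(y))$ with
\begin{equation}\label{equ:nf}
f_x(y)=y+p_x(y)u(x,y),\qquad p_x(y)=y^e(y^n-x^m),\qquad u(0,0)=1,
\end{equation}
where $e\in\{0,1\}$, $\gcd(m,n)=1$ and $\nu=n+e-1$. The same holds for $\eta^q$, with the same $e,n,m$, and $\sigma$ preserves the curve $y^n=x^m$.
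\end{lem}

\begin{proof}
If $\varphi$ is transversal and $q=1$, the fixed set is a graph $x=\xi(y)$ with $\xi$ of order $n=\nu+1$. If $q>1$, move the fixed point of $\varphi_x$ to $y=0$. The other branch of the fixed set of $\varphi^q$ is then a graph $x=\xi(y)$ with $\xi$ of order $n=\nu$. In both cases take $\xi^{1/n}$ as the new coordinate $y$. If $\nu=1$ and $N>1$, Weierstrass preparation leads to $y^2=x^m$ with $m$ odd, or to $y(y-x^m)=0$. A scaling $(x,y)\mapsto(\alpha^nx,\alpha^my)$ gives $u(0,0)=1$.

The numbers $\nu$ and $N=\nu+1$ are topological invariants, so the fixed divisor of $\eta^q$ is reduced. An ambient homeomorphism preserves the Puiseux characteristics and intersection numbers of the branches of a plane curve. Moreover $\sigma$ preserves their degrees over the $x$-axis. The reduction above used only these data.
\end{proof}

\section{Dynamics of the polynomial vector field}\label{sec:flat}
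Put $k=m\nu/n$ and $x=s^n$. We call the points $\gamma(s)=s^m$ the \emph{roots} of $p_x$. If $e=1$, then $p_x$ has the additional zero $0$. For a zero $\gamma$ let $\mu_\gamma=\log f_x'(\gamma)$. We have
\[ \mu(s):=\mu_{\gamma(s)}=ns^{m\nu}(1+O(s)). \]

The form $dZ=dy/p_x(y)$ turns $M_x=\mathbb P^1\setminus\{p_x=0\}$ into a flat surface. Its only cone point is $\infty$, of angle $2\pi\nu$. The substitution $y=s^mz$ shows that $M_x$ is $M_1$ multiplied by $s^{-m\nu}$. Each root $\gamma$ is the end of a half-infinite cylinder of circumference
\[ h=\frac{2\pi}{n|x|^k}, \]
bounded by one geodesic from $\infty$ to $\infty$. The ray $[1,\infty)\gamma$ lies in this cylinder and is orthogonal to its boundary.

If $e=0$, the $n$ cylinders are attached to the sides of a regular $n$-gon (a segment if $n=2$), all of whose vertices represent $\infty$ \cite[Section 2]{CheR}. If $e=1$, then $Z=(ns^{m\nu})^{-1}\log(1-z^{-n})$. The $n$ cylinders are then attached to consecutive arcs of the boundary of a half-infinite cylinder of circumference $nh$, whose end is $0$. This description gives the following facts.

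\begin{enumerate}
\item[(M1)] A geodesic segment from $\infty$ to $\infty$ has length at least $h$, and its direction belongs to $\pi/2-k\arg x+(\pi/n)\Z$.
\item[(M2)] Let $\theta\in(0,\pi)$ lie outside this set. The \emph{separatrix} $j$ is the geodesic that leaves $\infty$ between the axes $j$ and $j+1$ in the direction $(-1)^je^{i\theta}$. It lands at a zero of $p_x$. The $2\nu$ separatrices cut $M_x$ into $\nu$ strips, which are the edges of a tree on the zeros of $p_x$ \cite{DES}.
\item[(M3)] If $e^{i\theta}$ makes a non-zero angle smaller than $\pi/n$ with the boundary of the cylinder of a root $\gamma$, then exactly one separatrix lands at $\gamma$.
\end{enumerate}

For (M3), note that one separatrix starts inside the cylinder. Any other would have to cross a side of the polygon coming from a vertex outside that side, hence at an angle of at least $\pi/n$.

Let $\Sigma_j$ be the strip that contains the axis $j$ near $\infty$. One of its boundary lines consists of the separatrices $j-1$ and $j$, which meet at a \emph{vertex} $Z_j$ representing $\infty$. The other line corresponds to an index $j^*$ of the opposite parity, and $\Sigma_{j^*}=\Sigma_j$.

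\begin{defi}
A \emph{chamber} $C$ is a component of the set of $(\arg x,\theta)\in\mathbb R\times(0,\pi)$ such that $\theta+k\arg x\notin\pi/2+(\pi/n)\Z$. Its projection is a sector $S_C$ on the Riemann surface of $\log x$.
\end{defi}

The combinatorics of the strips is constant on a chamber, and a full turn of $x$ permutes the chambers. The opening of $S_C$ is $(\pi+\pi/n)/k$, which is \emph{larger than} $\pi/k$.

\section{Unfolded horn maps}\label{sec:gates}
In this section $f_x$ has the form (\ref{equ:nf}), and the horn maps of $f_0$ are normalized.

\subsection{Fatou coordinates}
Let $\theta_1<\theta<\theta_2$ be such that $\{\arg x\}\times[\theta_1,\theta_2]$ lies in a chamber $C$. Develop in the $Z$-plane the strips $\Sigma_j$ for all the directions in $[\theta_1,\theta_2]$. Their union is the complement of two convex sectors with vertices $Z_j$ and $Z_{j^*}$, one opening to the left and one to the right. Move the first sector to the right and the second to the left by a large number $R$. The complement of the moved sectors is the \emph{gate} $G_j=G_{j^*}$.

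The gates $G_j$ and $G_{j+1}$ overlap on a wedge around the far part of the separatrix $j$. From now on $x$ ranges over a closed subsector of $S_C$. An error is called \emph{small} if it can be made as small as we wish by taking $R$ large and then $|x|$ small.

\begin{pro}\label{pro:fatou}
The map $f_x$ lifts to a map $F$ on $G_j$, with $F(Z)-Z-1$ and $F'-1$ small.
\begin{enumerate}
\item There is a univalent function $\Phi_j$ on $G_j$, unique up to an additive constant, with $\Phi_j\circ F=\Phi_j+1$. It identifies $G_j/F$ with $\C/\Z$, and $\Phi_j'-1$ is small.
\item The constants can be chosen so that $\Phi_j=\Phi_j^C$ depends only on $x$ and $C$, is holomorphic in $x\in S_C$, and tends to $\Phi_j^0$ as $x\to0$.
\item The map $\Psi_j^C=\Phi_{j+1}\circ\Phi_j^{-1}$, computed on the wedge, extends to a fixed half-plane. It has the form (\ref{equ:horn}) and tends to $\Psi_j^0$. We can arrange that $\psi_j^C$ is normalized for all $x$.
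\end{enumerate}
\end{pro}

\begin{proof}
The function $\int_y^{f_x(y)}dZ$ is holomorphic at the origin of $\C^2$ and takes the value $1$ there. Points at large flat distance from $\infty$ have small $|y|$. This gives the estimates on $F$.

A line of direction $\theta$ in $G_j$ and its image bound a fundamental domain. Linear interpolation between the two curves and the Ahlfors--Bers theorem give $\Phi_j$ there, holomorphically in the parameter; see \cite{Sh,MRR}. Orbits are almost horizontal and cross this domain once, so $\Phi_j$ extends univalently to $G_j$. Working on a wider gate, we see that $\Phi_j$ is univalent on a large disc around each point. Koebe's theorem applied to $\Phi_j(F(Z))-\Phi_j(Z)=1$ shows that $\Phi_j'-1$ is small. The transition between two univalent solutions is entire and has bounded derivative, so it is a translation.

Gates for nearby values of $(x,\theta)$ contain a common strip. Hence uniqueness gives the first two claims of (2), once we prescribe the value $\Phi_j^0(y_j)$ at some $y_j\in P_j$. Any limit as $x\to0$ is a univalent solution of Abel's equation on a half-plane in $P_j$, so it is $\Phi_j^0$.

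The wedge contains a fundamental half-strip, so $\Psi_j^C$ extends by periodicity to a univalent map of a half-plane. Its coefficient $a_1$ tends to $1$. Adding to $\Phi_j$ a holomorphic function of $x$ that tends to $0$ makes it equal to $1$.
\end{proof}

\subsection{The residue formula and the return maps}
The difference $\tau_j=\Phi_{j^*}-\Phi_j$ is constant on $G_j$, and $\tau_{j^*}=-\tau_j$.

\begin{lem}\label{lem:res}
For every zero $\gamma$ of $p_x$ we have
\begin{equation}\label{equ:res}
\sum_{j\ \mathrm{lands\ at}\ \gamma}(\kappa_j+\tau_{j+1})=-\frac{2\pi i}{\mu_\gamma}.
\end{equation}
In particular $\sum_j\kappa_j=-2\pi i\sum_\gamma1/\mu_\gamma$, and the numbers $\kappa_j$ and $\mu_\gamma$ determine the numbers $\tau_j$.
\end{lem}

\begin{proof}
Suppose that $\gamma$ is hyperbolic, with Koenigs function $\mathcal K$, and put $\Phi_\gamma=\mu_\gamma^{-1}\log\mathcal K$. This is a univalent solution of Abel's equation far along each gate that ends at $\gamma$. So $\Phi_j-\Phi_\gamma$ has a limit at that end.

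Turn once counterclockwise around $\gamma$. The limit increases by $\kappa_j$ when we cross the separatrix $j$, and by $\tau_{j+1}$ when we replace $\Phi_{j+1}$ with $\Phi_{(j+1)^*}$. Since $\Phi_\gamma$ increases by $2\pi i/\mu_\gamma$, we get (\ref{equ:res}). Both sides are holomorphic in $x$, so the formula holds in general.

The two ends of a strip contribute opposite terms $\tau$. This gives the sum formula. The strips form a tree, so the equations (\ref{equ:res}) determine the $\tau_j$ one by one, starting from the leaves.
\end{proof}

Suppose that $j$ is the only separatrix that lands at a root $\gamma$. Then $(j+1)^*=j$. The universal cover of the cylinder of $\gamma$ is a half-plane $\Pi$. Let $\mathcal D$ be its counterclockwise deck transformation. On the far part of the wedge we have $\Phi_{j+1}\circ\mathcal D^{-1}=\Psi_j\circ\Phi_j$. By (\ref{equ:res}) this reads
\begin{equation}\label{equ:ret}
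\Phi_j\circ\mathcal D^{-1}=T_{-2\pi i/\mu_\gamma}\circ\Theta_j\circ\Phi_j .
\end{equation}
So in the coordinate $w=E_j\circ\Phi_j$ the map $\mathcal D^{-1}$ is the \emph{return map}
\[ \mathcal R=E_j(-2\pi i/\mu_\gamma)\,\psi_j^C. \]
The next lemma is a standard property of renormalization (compare \cite{Yo}).

\begin{lem}\label{lem:ret}
Let $\gamma=\gamma(s)$ be as above, with $\mu(s)\in2\pi i\mathbb Q$.
\begin{enumerate}
\item If the germ of $f_x$ at $\gamma$ is trivial, then $\mathcal R$ is trivial.
\item Let $\tilde f$ be a second family of the form (\ref{equ:nf}), and let $\tilde s/s$ be close to $1$. If the germ of $f_{s^n}$ at $\gamma(s)$ is holomorphically conjugate to the germ of $\tilde f_{\tilde s^n}$ at $\gamma(\tilde s)$, then the two return maps are holomorphically conjugate.
\end{enumerate}
\end{lem}

\begin{proof}
Near $\gamma$ we have $Z=\log(y-\gamma)/(ns^{m\nu})+\mathrm{const}+o(1)$. An invariant vector field that vanishes at $\gamma$ therefore lifts to a bounded field that is invariant by $F$ and $\mathcal D$. Its image by $\Phi_j$ is bounded and periodic. It descends to a holomorphic field that vanishes at $w=0$ and is invariant by $\mathcal R$.

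A holomorphic conjugacy lifts to a map $\xi(Z)=cZ+c'+o(1)$, where $c=(s/\tilde s)^{m\nu}$ is close to $1$. It conjugates $F$ to $\tilde F$ and $\mathcal D$ to $\tilde{\mathcal D}$. It sends the far part of a thin wedge around the separatrix into the wedge of $\tilde f$. So $\tilde\Phi_j\circ\xi\circ\Phi_j^{-1}$ commutes with $T_1$ and induces a germ of biholomorphism at $w=0$. By (\ref{equ:ret}) this germ conjugates the return maps.
\end{proof}

\subsection{Change of chamber}
We use the same letter for a map that commutes with $T_1$ and for the map it induces in the coordinate $w=E_j(W)$.

\begin{lem}\label{lem:chi}
Let $(\arg x,\theta)\in C$ and $(\arg x,\theta')\in C'$. Fix $0<\beta<\min(\sin\theta,\sin\theta')$ and put $\epsilon=e^{-2\pi\beta h}$. For small $x$, the map $\chi_j=\Phi_j^{C'}\circ(\Phi_j^C)^{-1}$ extends univalently to $|\im W|<\beta h$. On compact subsets of $\C^*$ we have
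\[ \chi_j(w)=w+V_j(w)+O(\epsilon^2), \]
where $V_j=O(\epsilon)$ is a polynomial of degree at most $2$. Moreover $\Psi_j^{C'}-\Psi_j^C=O(\epsilon)$.
\end{lem}

\begin{proof}
Take $\beta<\beta'<\min(\sin\theta,\sin\theta')$. Consider the lines of directions $\theta$ and $\theta'$ through the point of the axis $j$ at distance $2R$ from $Z_j$, and truncate them at $|\im(Z-Z_j)|=\beta'h$. The two triangles between these segments lie in a disc around $Z_j$ whose radius is a fixed fraction of $h$. By (M1) they stay at large flat distance from $\infty$. So $F$ is close to $T_1$ on them, and orbits go from one segment to the other with small slope. Since the derivatives of both Fatou coordinates are close to $1$, this gives the extension, which commutes with $T_1$.

Koebe's theorem bounds $\chi_j'$ on $|\im W|\le\beta h-1$. By Cauchy's estimates,
\[ \chi_j(W)=W+\sum_{l\in\Z}d_l\,e^{2\pi ilW},\qquad |d_l|\le(\mathrm{const}\cdot\epsilon)^{|l|}\quad(l\ne0). \]
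On a fixed horizontal strip we have
\begin{equation}\label{equ:comp}
\Psi_j^{C'}\circ\chi_j=\chi_{j+1}\circ\Psi_j^C.
\end{equation}
Both horn maps are normalized, so comparing the coefficients of $E_j$ gives $E_j(d_0)=1+O(\epsilon)$. As $d_0\to0$, we get $d_0=O(\epsilon)$. The remaining claims follow.
\end{proof}

\begin{cor}\label{cor:sum}
Let $a^C(x)$ be $\kappa_j^C$ or a Taylor coefficient of $\psi_j^C$. The functions $a^C$ have a common asymptotic expansion $\hat a\in\C[[x]]$, and $\hat a$ determines every $a^C$ among the functions with that Gevrey expansion of order $1/k$ on $S_C$.
\end{cor}

\begin{proof}
The functions $a^C$ are bounded, and they differ by $O(e^{-c/|x|^k})$ on closed subsectors of the overlaps. By the Ramis--Sibuya theorem they have a common Gevrey expansion of order $1/k$. By Watson's lemma this expansion determines a function on a sector of opening larger than $\pi/k$. See \cite{Lo} for both results.
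\end{proof}

We denote the expansions of $\psi_j^C$ and $\kappa_j^C$ by $\hat\psi_j$ and $\hat\kappa_j$.

\subsection{The first Stokes term}
The jump of one horn map detects its position with respect to the preceding one.

\begin{pro}\label{pro:stokes}
Fix $j$, and let $s\to0$ along a ray on which $\arg s^m=j\pi/\nu$. Put $\epsilon=e^{-9\pi h/5}$ and $\Lambda=E_j(2\pi i/\mu(s))$, so that $|\Lambda|=e^{-2\pi h(1+o(1))}$. There are chambers $C,C'$, independent of the unit $u$, and a polynomial $V$ of degree at most $2$ such that
\begin{align}
Q^C-Q^{C'}&=L_{Q^{C'}}(V)+O(\epsilon^2),\label{equ:st1}\\
V(0)&=\Lambda\,E_j(\kappa_{j-1}^{C'})+O(\epsilon^2).\label{equ:st2}
\end{align}
Here $Q^C=\mathcal S\psi_j^C$, and (\ref{equ:st1}) holds on a fixed annulus.
\end{pro}

Note that $\epsilon^2/\Lambda$ is exponentially small.

\begin{proof}
The ray $[1,\infty)\gamma$, for $\gamma=\gamma(s)$, lies on the axis $j$. So $\Pi$ is the half-plane with vertical boundary through $Z_j$ that contains this axis. Take $\theta=\pi/2\pm\delta$, with $0<\delta<\pi/n$ and $\cos\delta>\beta=9/10$. For one sign the separatrix $j$ enters $\Pi$, and for the other the separatrix $j-1$ does. Call the corresponding chambers $C$ and $C'$. By (M3), in each case no other separatrix lands at $\gamma$.

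Let $V=V_j$ be given by Lemma \ref{lem:chi}. That lemma implies that the Schwarzian derivatives of $\chi_j$ and $\chi_{j+1}$ in the coordinate $w$ are $O(\epsilon^2)$. Taking Schwarzian derivatives in (\ref{equ:comp}) gives
\[ (Q^{C'}\circ\chi_j)(\chi_j')^2=Q^C+O(\epsilon^2), \]
which yields (\ref{equ:st1}).

The point $\gamma$ is hyperbolic, and the points of $\Pi$ far from its boundary converge to $\gamma$ under $F$ or $F^{-1}$. So $\Phi_\gamma$ is defined at these points. Put
\[ K=\Phi_\gamma\circ(\Phi_j^C)^{-1},\qquad \bar K=\Phi_\gamma\circ(\Phi_j^{C'})^{-1}. \]
The proof of Lemma \ref{lem:chi}, with a vertical line in place of one of the two lines, shows that $K$ and $\bar K$ are univalent on $|\im W|<\beta h$. In addition, one half of the line used for $C$ stays in $\Pi$. Hence $K$ extends to $w=0$ and fixes it. Likewise $\bar K$ extends to $w=\infty$ and fixes it. The same Fourier estimates give
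\[ K(w)=c\,(w+c_2w^2+O(\epsilon^2)),\qquad \bar K(w)=c'(w+b_0+O(\epsilon^2)), \]
where $c_2,b_0=O(\epsilon)$ and $b_0$ is the constant term of $\bar K/c'$ at $\infty$. From $\bar K\circ\chi_j=K$ we obtain $V(0)=-b_0+O(\epsilon^2)$.

It remains to compute $b_0$. Work in $C'$, and write $\kappa=\kappa_{j-1}^{C'}$ and $b=E_j(\kappa)$. By (\ref{equ:res}) we have $\Phi_j=\Phi_{j-1}+\kappa+2\pi i/\mu$. By (\ref{equ:ret}) for the separatrix $j-1$, the map $\mathcal D$ reads
\[ T_{\kappa+2\pi i/\mu}\circ\Theta_{j-1}^{-1}\circ T_{-\kappa} \]
in the coordinate $\Phi_j$. Since $E_{j-1}=1/E_j$ and $\psi_{j-1}$ is normalized, $\Theta_{j-1}^{-1}$ reads $w+1+O(1/w)$. Therefore $\mathcal D(w)=\Lambda(w+b+O(1/w))$. The relation $\bar K\circ\mathcal D=\Lambda\bar K$ gives $b_0=-\Lambda b/(1-\Lambda)$. As $|\Lambda|\le\epsilon$, this proves (\ref{equ:st2}).
\end{proof}

\begin{cor}\label{cor:nc}
If $\psi_j^0$ satisfies (G4), then $\hat\psi_j$ is not constant in $x$.
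\end{cor}

\begin{proof}
Otherwise $Q^C=Q^{C'}=\mathcal S\psi_j^0$ by Corollary \ref{cor:sum}. Then (\ref{equ:st1}) and (G4) give $V=O(\epsilon^2)$, which contradicts (\ref{equ:st2}).
\end{proof}

\section{Formal invariants of the return maps}\label{sec:formal}
For $\zeta\ne1$ put $c_M(\zeta)=(2\zeta-M)/(1-\zeta)$. If $M\ge3$, this is an injective function of $\zeta$.

\begin{lem}\label{lem:coef}
Let $\zeta$ have order $l$. Then
\[ r_\zeta=a_l+c_l(\zeta)a_{l-1}+\cdots\quad(l\ge3),\qquad
r'_\zeta=a_{2l}+c_{2l}(\zeta)a_{2l-1}+\cdots\quad(l\ge2), \]
where the dots are polynomials in the coefficients of lower index.
\end{lem}

\begin{proof}
Treat $a_1$ as a variable and give $a_i$ the weight $i$. The coefficient of $w^{M+1}$ in the normal form is homogeneous of weight $M$, and it contains $a_M$ with coefficient $1$. So we only need the coefficient of $a_1a_{M-1}$. The change $z=w+bw^2$, with $b=a_1/(1-\zeta)$, removes the quadratic term. It transforms the term $\zeta a_{M-1}w^M$ into
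\[ \zeta a_{M-1}\bigl(z^M+(2\zeta-M)bz^{M+1}+\cdots\bigr). \]
As no quadratic term remains, the later changes do not contribute to this monomial.
\end{proof}

\begin{pro}\label{pro:alg}
Let $\psi,\tilde\psi\in\C[[s]][[w]]$ be normalized. Suppose that at $s=0$ both reduce to a germ $\psi^0$ that satisfies (G2) and (G3). If $\rho_\zeta(\psi)=\rho_\zeta(\tilde\psi)$ for all roots of unity $\zeta$, then $\psi=\tilde\psi$.
\end{pro}

\begin{proof}
Otherwise the lowest order term in $s$ of $\tilde\psi-\psi$ is a non-zero vector $v=(v_2,v_3,\dots)$ such that $d\rho_\zeta(v)=0$ at $\psi^0$ for all $\zeta$. By (G3) we have $v_2=\dots=v_{10}=0$.

Suppose that $v_i=0$ for $i\le2l-2$, where $l\ge6$. If $\zeta$ has order $l$, then $dr_\zeta(v)=0$. So Lemma \ref{lem:coef} gives $v_{2l}+c_{2l}(\zeta)v_{2l-1}=0$. Using both roots $\zeta=e^{\pm2\pi i/l}$ we get $v_{2l-1}=v_{2l}=0$. By induction $v=0$, a contradiction.
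\end{proof}

\section{Topological conjugacies in the generic case}\label{sec:conj}
We now prove the Main Theorem. Take the coordinates of Lemma \ref{lem:nf}, and mark the objects attached to $\eta$ with a tilde.

Theorem \ref{teo:R}, applied to $\varphi^q$ and $\eta^q$, shows that $\sigma_0$ is holomorphic or anti-holomorphic. Conjugating $\eta$ by $(x,y)\mapsto(\bar x,\bar y)$ if necessary, we suppose that $\sigma_0$ is holomorphic. Then every $\sigma_x$ preserves the orientation, and $\eta_0$ is generic.

\subsection{The horn maps}
The restriction of $\sigma$ to the curve $y^n=x^m$ induces a germ of homeomorphism $s\mapsto\varsigma(s)$. The set $\{\operatorname{Re}\mu=0\}$ consists of $2m\nu$ curves issuing from $0$, which we call \emph{Siegel curves}.

\begin{lem}\label{lem:g}
There is a germ of biholomorphism $g$ with $\tilde\mu\circ g=\mu$ that coincides with $\varsigma$ on all the Siegel curves. After a linear change of coordinates for $\eta$, we have $g'(0)=1$.
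\end{lem}

\begin{proof}
An orientation-preserving conjugacy preserves the multiplier of an indifferent fixed point \cite{Na}. So $\tilde\mu\circ\varsigma=\mu$ on the Siegel curves. In the coordinates $(\mu/n)^{1/m\nu}$ and $(\tilde\mu/n)^{1/m\nu}$ these curves are rays, and $\varsigma$ acts on each of them as multiplication by an $m\nu$-th root of unity.

The map $\varsigma$ sends attracting sectors to attracting sectors and preserves the sign of $\im\mu$ on their edges. Hence it preserves the cyclic order of the rays, and the root of unity is the same for all of them. This defines $g$. The changes $(x,y)\mapsto(\alpha^nx,\alpha^my)$ with $\alpha^{m\nu}=1$ preserve the form (\ref{equ:nf}), and one of them gives $g'(0)=1$.
\end{proof}

\begin{pro}\label{pro:horn}
We have $\hat{\tilde\psi}_j(g(s)^n)=\hat\psi_j(s^n)$ for every $j$. Moreover, for some integer $l$, the map $H_0=\sigma_0\circ\phi^l$ sends each petal $P_j$ to $\tilde P_j$.
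\end{pro}

\begin{proof}
Let $\Gamma$ be a Siegel curve along which $\arg s^m\to(j+\frac12)\pi/\nu$. Take $\theta=\pi/2n$, and let $C$ be the chamber that contains the limit of $(\arg x,\theta)$. The cylinder of $\gamma(s)$ has almost horizontal boundary, and the separatrix $j$ enters it. By (M3) no other separatrix lands at $\gamma(s)$. The same holds for $\eta$ at the parameter $g(s)$.

Fix a root of unity $\zeta$. Along $\Gamma$ the function $1/\mu$ is imaginary and tends to infinity. So there is a sequence of points $s\in\Gamma$, tending to $0$, with $E_j(-2\pi i/\mu(s))=\zeta$. At these points $\mu(s)\in2\pi i\mathbb Q$, and the two return maps are
\[ \zeta\psi_j^C(s^n)\qquad\text{and}\qquad\zeta\tilde\psi_j^C(g(s)^n). \]
The first converges to $\zeta\psi_j^0$. Horn maps vary continuously among germs with the same multiplier and the same number of petals. So by (G2) the first return map is not trivial for small $s$. By Lemma \ref{lem:ret}(1), neither is the germ of $f_x$ at $\gamma(s)$.

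Consider an iterate of $\varphi^q$ that is tangent to the identity on this fiber at $\gamma(s)$. As $\mu$ is not constant, the multiple fixed point splits for nearby parameters. Hence Theorem \ref{teo:R} applies at $(x,\gamma(s))$, and $\sigma_x$ is holomorphic near $\gamma(s)$. By Lemma \ref{lem:ret}(2) the return maps are holomorphically conjugate, so they have the same invariant $\rho_\zeta$. A function with an asymptotic expansion that vanishes on a sequence tending to $0$ has zero expansion. Therefore
\begin{equation}\label{equ:rho}
\rho_\zeta\bigl(\hat\psi_j(s^n)\bigr)=\rho_\zeta\bigl(\hat{\tilde\psi}_j(g(s)^n)\bigr)\quad\text{in }\C[[s]].
\end{equation}

The map $\sigma_0$ sends $P_j$ to $\tilde P_{j+d}$ for some $d$ independent of $j$, and $\tilde\psi^0_{j+d}=\psi^0_j$. Taking $\zeta=1$ and $s=0$ in (\ref{equ:rho}) gives $a_2(\psi_j^0)=a_2(\psi^0_{j-d})$. By (G1), $d$ is a multiple of $2\nu/q$. This gives $H_0$ and shows that $\tilde\psi_j^0=\psi_j^0$. Now apply Proposition \ref{pro:alg}.
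\end{proof}

We choose $\tilde\Phi_j^0=\Phi_j^0\circ H_0^{-1}$. Then $\tilde\Psi_j^0=\Psi_j^0$ for all $j$.

\subsection{The remaining invariants}
So far $g$ is a change of coordinate on the curve $y^n=x^m$. It comes from a change of parameter.

\begin{lem}
The function $g(s)^n$ is a holomorphic function of $x=s^n$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:nc}, some coefficient $\hat a$ of $\hat{\tilde\psi}_j$ is not constant. Write $\hat a=\hat a(0)+\xi^l$, where $l\ge1$ and $\xi\in\C[[x]]$ has order $1$. By Proposition \ref{pro:horn}, $\xi(g(s)^n)^l$ is a series in $s^n$. Its $l$-th root $\xi(g(s)^n)$ has order $n$, so it is a series in $s^n$ too. Composing with $\xi^{-1}$ proves the claim.
\end{proof}

Thus $g(s)/s$ is also a function of $x$. We conjugate $\eta$ by the map
\[ (x,y)\mapsto\bigl(g(s)^n,\ (g(s)/s)^m\,y\bigr). \]
This map is the identity on $x=0$ and preserves the form (\ref{equ:nf}). It multiplies $Z$ by a factor that tends to $1$, so it respects the Fatou coordinates of each chamber. After this change, Proposition \ref{pro:horn} and Corollary \ref{cor:sum} give
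\begin{equation}\label{equ:eq}
\tilde\mu=\mu,\qquad\tilde\psi_j^C=\psi_j^C\quad\text{for all }j\text{ and }C.
\end{equation}

\begin{pro}\label{pro:all}
We have $\tilde\Psi_j^C=\Psi_j^C$ and $\tilde\tau_j=\tau_j$ for all $j$ and $C$.
\end{pro}

\begin{proof}
Apply Proposition \ref{pro:stokes} to both unfoldings. By (\ref{equ:eq}) they have the same $\Lambda$, $Q^C$ and $Q^{C'}$. Subtracting the equations (\ref{equ:st1}) gives
\[ L_{Q^{C'}}(\tilde V-V)=O(\epsilon^2). \]
Since $Q^{C'}\to\mathcal S\psi_j^0$, condition (G4) implies $\tilde V-V=O(\epsilon^2)$. Then (\ref{equ:st2}) gives
\[ E_j(\tilde\kappa_{j-1}^{C'})-E_j(\kappa_{j-1}^{C'})=O(\epsilon^2/\Lambda), \]
which is exponentially small along the ray. As $\tilde\kappa^0_{j-1}=\kappa^0_{j-1}$, the expansions $\hat{\tilde\kappa}_{j-1}$ and $\hat\kappa_{j-1}$ coincide. By Corollary \ref{cor:sum} the functions coincide in every chamber. This holds for all $j$, so $\tilde\Psi_j^C=\Psi_j^C$.

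The multipliers at the roots agree by (\ref{equ:eq}). If $e=1$, those at $0$ agree by the sum formula of Lemma \ref{lem:res}. The same lemma then gives $\tilde\tau_j=\tau_j$.
\end{proof}

\subsection{Construction of the conjugacy}
Fix a chamber $C$ and a closed subsector of $S_C$. The two unfoldings have the same strips and gates.

For $Z$ in the closure of $\Sigma_j$, let $d(Z)$ be its distance to $\{Z_j,Z_{j^*}\}$. There is $c>0$, depending only on the angles, such that $G_j$ contains the disc $B(Z,c\,d(Z))$ whenever $d(Z)$ is large. We choose $c$ so that this disc lies in the wedge when $Z$ is on a separatrix.

By Proposition \ref{pro:all} we have $\Phi_j-\tilde\Phi_j=\Phi_{j^*}-\tilde\Phi_{j^*}$. So this function is bounded, uniformly in $x$, at a point near each of the two vertices. Its derivative is small, so for large $d(Z)$ its modulus is at most $c\,d(Z)/4$. By Rouch\'e's theorem
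\[ H_x^C=\tilde\Phi_j^{-1}\circ\Phi_j \]
is defined at $Z$ for $d(Z)>R'$, with $R'$ independent of $x$, and takes its value in $B(Z,c\,d(Z))$. The definitions on the two sides of the separatrix $j$ agree because $\tilde\Psi_j=\Psi_j$.

Hence $H_x^C$ is bounded and holomorphic on a fixed disc $|y|<r$ minus the zeros of $p_x$. It preserves each end of each gate, so it extends to the disc and fixes these zeros. It conjugates $f_x$ to $\tilde f_x$ and is holomorphic in $x$. As $x\to0$ it tends to $H_0$ on the petals, and hence on the whole disc.

\begin{lem}
On a closed subsector of $S_C\cap S_{C'}$ we have $H_x^C=H_x^{C'}$ for small $x$.
\end{lem}

\begin{proof}
The map $D_x=(H_x^{C'})^{-1}\circ H_x^C$ commutes with $f_x$, fixes the zeros of $p_x$, and tends to the identity on a fixed disc. By the maximum principle $(D_x(y)-y)/p_x(y)$ tends uniformly to $0$. So $D_x$ lifts to each gate as a map $Z+o(1)$ that commutes with $F$. In the coordinate $\Phi_j$ it is an automorphism of $\C/\Z$, that is, a translation by some $c_j=o(1)$. We have $\Psi_j\circ T_{c_j}=T_{c_{j+1}}\circ\Psi_j$. Comparing the coefficients of $E_j$ gives $E_j(c_j)=1$, so $c_j=0$.
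\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:main}]
The maps $H_x^C$ glue to a bounded holomorphic function on $\{0<|x|<\delta\}\times\{|y|<r\}$. By Riemann's theorem we obtain a germ of biholomorphism $H(x,y)=(x,H_x(y))$ that conjugates $\varphi^q$ to $\eta^q$ and restricts to $H_0$ on $x=0$.

The map $D=\varphi^{-1}\circ H^{-1}\circ\eta\circ H$ commutes with $\varphi^q$. It is the identity on $x=0$, since $H_0$ conjugates $\phi$ to $\eta_0$. If $D$ were not the identity, we could write $D(x,y)=(x,y+x^Mv(y)+\cdots)$ with $v\ne0$. Then $v\,\partial/\partial y$ would be a holomorphic vector field invariant by $\phi^q$, which (G1) excludes. So $H$ conjugates $\varphi$ to $\eta$.

Finally, $H\circ\varphi^{-l}$ is a conjugacy that restricts to $\sigma_0$ on $x=0$, where $l$ is the integer of Proposition \ref{pro:horn}. Undoing the changes of coordinates completes the proof.
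\end{proof}

\section{Building generic diffeomorphisms}\label{sec:build}
We first check that (G3) can be satisfied.

\begin{lem}\label{lem:jac}
The Jacobian in (G3) is not identically zero.
\end{lem}

\begin{proof}
Consider the eight equations $d\rho_\zeta(v)=0$ for $\zeta=e^{\pm2\pi i/l}$, $l\le5$, in the unknown $v=(v_2,\dots,v_{10})$. They read
\begin{equation}\label{equ:ker}
r_\zeta\,dr'_\zeta(v)=2r'_\zeta\,dr_\zeta(v).
\end{equation}
The equation for $l=1$ gives $v_2=0$. Put $v_3=1$. By Lemma \ref{lem:coef}, the equation for $l=2$ gives a constant value of $v_4$, and the two equations of each order $l=3,4,5$ determine $v_{2l-1}$ and $v_{2l}$. So the eight forms are independent. Their kernel is spanned by a rational vector field $v$ whose poles lie on the hypersurfaces $r_\zeta=0$ of these eight roots.

For a root $\omega$ of order $3$ we have $dr_\omega(v)=1$. Differentiate (\ref{equ:ker}) with respect to $a_6$ for $\omega$ and $\bar\omega$, and subtract:
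\[ \bigl(c_6(\omega)-c_6(\bar\omega)\bigr)\frac{\partial v_5}{\partial a_6}=\frac2{r_\omega}-\frac2{r_{\bar\omega}}. \]
The right hand side is a function of $(a_2,a_3)$, and it is not identically zero because $c_3(\omega)\ne c_3(\bar\omega)$.

Now let $\zeta=e^{4\pi i/5}$, and suppose that (\ref{equ:ker}) holds identically. The hypersurface $r_\zeta=0$ is a graph that expresses $a_5$ in terms of $a_2,a_3,a_4$. By Lemma \ref{lem:coef} it is not contained in the polar set of $v$. The function $r'_\zeta=a_{10}+\cdots$ does not vanish identically on it, so $dr_\zeta(v)$ does. But $dr_\zeta(v)-v_5$ depends only on $a_2,a_3,a_4$, whereas $v_5$ depends on $a_6$ at a general point of the hypersurface. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:gen}]
Condition (G4) fails only if $V^2Q$ is constant for some $V\ne0$, and every germ $Q$ is the Schwarzian derivative of a normalized germ. Together with Lemmas \ref{lem:coef} and \ref{lem:jac}, this shows that all the conditions, except the non-triviality in (G2), follow from the non-vanishing of countably many non-zero polynomials in the Taylor coefficients. These polynomials have algebraic coefficients.

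Choose $2\nu/q$ normalized entire functions $\psi_j$ whose coefficients $a_i$, $i\ge2$, are all algebraically independent. A non-linear entire function tangent to the identity is not the time one map of a germ of holomorphic vector field \cite{Ba}. So no $\zeta\psi_j$ is trivial. By the realization theorem \cite{Ec,Vo,MR}, the $\psi_j$ are the normalized horn maps of a resonant germ $\phi_1$ with invariants $\lambda$ and $\nu$. This germ is generic.

Let $\phi$ be any germ with the same invariants. After polynomial changes of coordinates, both $\phi$ and $\phi_1$ have the form $\lambda y+y^{\nu+1}+\cdots$. Then $(1-t)\phi+t\phi_1$, $t\in\C$, is the required family.

In a holomorphic family with constant $\lambda$ and $\nu$, the horn maps depend holomorphically on $t$. So do the horn maps of $\zeta\psi_j$, locally on the set where $a_1\ne0$ and $r_\zeta\ne0$. Hence each of the countably many conditions fails on an analytic subset of the complement of a countable closed set. If the family contains a generic germ, each of these subsets is proper, and therefore countable.
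\end{proof}

\end{document}
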